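\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand\RRR{{\mathbb R}}
\newcommand\BB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\DD{{\mathcal D}}
\newcommand\EE{{\mathcal E}}
\newcommand\NN{{\mathcal N}}
\newcommand\PP{{\mathcal P}}
\newcommand\UU{{\mathcal U}}
\newcommand\CCCC{{\mathfrak C}}
\newcommand\cccc{{\mathfrak c}}
\newcommand\Ldim{\mathrm{Ldim}}
\newcommand\onto{\twoheadrightarrow}
\newcommand\iv{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\medskip\textbf{Proof of #1.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Cancellation in Products of Ordered Compacta\footnote{
2020 Mathematics Subject Classification: Primary 54F05, 54D30.
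Key Words and Phrases: LOTS dimension, Marde\v si\'c conjecture,
dissipated compactum, tight map.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute Kunen's LOTS dimension for every product of compact LOTSes
(linearly ordered topological spaces). The main step is a cancellation
law: if $K$ is any non-metrizable compactum, then
$\Ldim(K\times X)\ge\Ldim(X)+1$ for every non-empty space $X$.

Continuous images obey a similar law: if a product of $n\ge2$ compact
LOTSes maps onto $K\times X$, then a product of $n-1$ compact LOTSes maps
onto $X$. This strengthens the solution of Marde\v si\'c's conjecture by
Mart\'\i nez-Cervantes and Plebanek. We also answer a question of Kunen by
showing that continuous images of dissipated compacta are dissipated.
\end{abstract}

\section{Introduction}
\label{sec-intro}
Throughout, spaces are Tychonov, maps are continuous, and a
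\emph{compactum} is a non-empty compact space. A \emph{LOTS} is a linear
order carrying its order topology, and $I=[0,1]$.

The \emph{LOTS dimension} $\Ldim(X)$, introduced by Kunen \cite{Kun}, is
the least number of LOTSes needed to embed $X$ locally into their
product. His product theorem \cite[Theorem 4.4]{Kun} says that a product
of $n$ compact LOTSes has LOTS dimension $n$, provided that each factor
has either a strictly monotone $\omega_1$--sequence or a non-scattered
separable closed subset, and that at most one of these subsets is
metrizable. This leaves out, for example, factors which are Aronszajn
lines, and products with several metrizable factors.

There is a parallel line of work on continuous images. Treybig \cite{Tre}
showed that if a compact LOTS maps onto a product of two infinite
compacta, then both are metrizable. Marde\v si\'c \cite{Mar} conjectured
that if a product of $n$ compact LOTSes maps onto a product of $n+1$
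infinite compacta, then two of the latter are metrizable, and he proved
this for separable factors. After partial results by Avil\'es \cite{Av},
the conjecture was proved by Mart\'\i nez-Cervantes and Plebanek \cite{MP};
Ishiu \cite{Ish1} extended it to countably compact spaces. The invariant
used in \cite{MP}, the \emph{free dimension}, does not increase under
passage to closed subspaces, so it also bounds the number of LOTSes needed
for an embedding. In particular, \cite{MP} already rules out an embedding
of three compact Aronszajn lines into two LOTSes, a case left open in
\cite{Kun}. For free dimension, however, all the metrizable factors
together count as at most one. For connected factors, Ishiu \cite{Ish2}
showed that no non-empty open subset of a product of $n$ non-degenerate
connected LOTSes has a 1-1 map into a product of fewer connected LOTSes.

Our approach is to remove the non-metrizable factors one at a time,
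assuming nothing about what remains. In Section \ref{sec-cancel} we prove
that
\[
\Ldim(K\times X)\ \ge\ \Ldim(X)+1
\]
whenever $K$ is a non-metrizable compactum and $X\ne\emptyset$. Here $X$
need not be compact or a product, and equality holds when $K$ is a LOTS.

Section \ref{sec-prod} uses this to find the LOTS dimension of every
product, finite or infinite, of compact LOTSes. For $n$ infinite factors,
exactly $c$ of which embed into the Cantor set, the answer is
\[
n-c+\min(c,1)\ \ .
\]
So the conclusion of Kunen's theorem holds exactly when $c\le1$. For
instance, if $L$ is the double arrow space, then $L^n\times I^n$ has
covering dimension $n$ and free dimension $n+1$, while its LOTS dimension
is $2n$.

Section \ref{sec-image} proves the cancellation law for continuous
images: if $K$ is a non-metrizable compactum and $K\times X$ is an image
of a product of $n\ge2$ compact LOTSes, then $X$ is an image of a product
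of $n-1$ of them. This gives a short proof of Marde\v si\'c's conjecture,
and it also settles the extremal case: a product of $n$ non-metrizable
compacta is an image of a product of $n$ compact LOTSes iff each factor is
an image of a compact LOTS.

The tool used in \cite{Kun} for separable factors is the notion of a
$\kappa$--dissipated space. For $3\le\kappa\le\cccc$, this property can be
lost in a continuous image, and Kunen asked what happens for $\kappa=2$.
Section \ref{sec-dis}, which can be read independently, shows that in this
case it is preserved.

\section{Cancelling a Factor}
\label{sec-cancel}
We use some standard facts without comment. Every LOTS embeds into a
compact LOTS. A compact subset of a LOTS is a LOTS in the inherited order.
A compact metrizable LOTS embeds into $\RRR$. A compactum is metrizable if
it is a continuous image of a metrizable compactum, or a finite union of
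closed metrizable subspaces.

\begin{definition}[\cite{Kun}]
$\Ldim_0(X)$ is the smallest cardinal $\kappa$ for which some product of
$\kappa$ LOTSes contains a copy of $X$. $\Ldim(X)$ is the smallest
$\kappa$ for which each point of $X$ has a neighborhood $V$ with
$\Ldim_0(V)\le\kappa$.
\end{definition}

In \cite{Kun} the neighborhoods are closed; by regularity, this makes no
difference. The empty product is a point, so $\Ldim(X)=0$ iff $X$ is
discrete. Clearly $\Ldim$ does not increase under passage to subspaces,
and $\Ldim(X\times Y)\le\Ldim(X)+\Ldim(Y)$. The aim of this section is:

\begin{theorem}
\label{thm-cancel}
If $K$ is a non-metrizable compactum and $X$ is any non-empty space, then
$\Ldim(K\times X)\ge\Ldim(X)+1$. Equality holds if $K$ is a LOTS.
\end{theorem}

The closest earlier statement is \cite[Lemma 4.13]{Kun}. It cancels
factors $\omega_1+1$ when $X$ is compact, perfect, first countable, and
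separable, and its conclusion concerns some open subset of $X$.

Given an embedding of $K\times X$ and a point $p\in X$, we shall find a
slice $\{x\}\times X$ on which one coordinate is constant near $p$. This
needs one fact about non-metrizable LOTSes and one about the neighborhoods
of $p$. By a \emph{segment} we mean an interval $[s,t]$ with $s<t$.

\begin{lemma}
\label{lemma-segments}
Let $J$ be a non-metrizable compact LOTS, and let the set of its segments
be written as $\bigcup_{m\in\omega}\CC_m$. Then some $\CC_m$ has an
infinite disjoint subfamily.
\end{lemma}
\begin{proof}
Suppose not, and fix $m$. Each $z\in J$ lies in an open interval $O_z$
(possibly a ray, or all of $J$) such that every member of $\CC_m$ included
in $O_z$ contains $z$. Indeed, otherwise every neighborhood of $z$ would
include a member of $\CC_m$ missing $z$, and, segments being closed, we
could choose infinitely many disjoint ones recursively. Cover $J$ by
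finitely many $O_z$, and let the finite set $F_m$ consist of these $z$ and
the endpoints of these $O_z$. Then $F_m$ meets every $[s,t]\in\CC_m$: if
$s$ lies in the interval $O_z$ of the cover, then either
$[s,t]\subseteq O_z$, so that $z\in[s,t]$, or $[s,t]$ contains the right
endpoint of $O_z$.

Let $D$ consist of the points of $\bigcup_mF_m$ and their immediate
predecessors and successors, where these exist. Every segment contains two
points of $D$: an infinite segment includes two disjoint segments, while a
finite one contains a point of some $F_m$ along with a neighbor of that
point. For $d<d'$ in $D$, choose a map $J\to I$ which is $0$ at all points
$\le d$ and $1$ at all points $\ge d'$. These countably many maps separate
the points of $J$, so $J$ is metrizable, a contradiction.
\end{proof}

\begin{definition}
A filter $\NN$ is \emph{tame} iff $\NN=\bigcup_{m\in\omega}\NN_m$, where,
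for each $m$, the intersection of any countably many members of $\NN_m$
belongs to $\NN$. A point of a space is \emph{tame} iff its neighborhood
filter is tame.
\end{definition}

\begin{lemma}
\label{lemma-tame}
If $\Ldim_0(X)$ is finite, then every point of $X$ is tame.
\end{lemma}
\begin{proof}
Countably generated filters and countably complete filters are tame. The
filter generated by two tame filters $\bigcup_m\NN_m$ and
$\bigcup_k\NN'_k$ is tame: for each $(m,k)$, take the supersets of the
sets $A\cap A'$ with $A\in\NN_m$ and $A'\in\NN'_k$.

Now let $p\in X\subseteq\prod_{i<n}L_i$, where each $L_i$ is a LOTS. For
fixed $i$, consider the filter on $X$ generated by the sets
$\{q\in X:q_i>s\}$ for $s<p_i$. It is countably generated if
$\{s:s<p_i\}$ has a countable (possibly empty) cofinal subset, and
countably complete otherwise. The same holds on the right of $p_i$. These
$2n$ tame filters generate the neighborhood filter of $p$.
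\end{proof}

The next lemma produces the slice. Its last step, in which interlaced
sequences are forced to have the same limit, resembles the proof of
\cite[Lemma 4.11]{Kun}.

\begin{lemma}
\label{lemma-slice}
Let $g:K\times X\to L$, where $K$ is compact and $L$ is a compact LOTS.
Suppose that $p\in X$ is tame and that $J=g(K\times\{p\})$ is not
metrizable. Then $g$ is constant on $\{x\}\times V$ for some $x\in K$ and
some neighborhood $V$ of $p$.
\end{lemma}
\begin{proof}
For $s<t$ in $J$, let $V(s,t)$ be the set of $q\in X$ such that for all
$x\in K$:
\[
g(x,p)\le s\ \to\ g(x,q)<t\ \ ,\qquad\qquad
g(x,p)\ge t\ \to\ g(x,q)>s\ \ .
\]
The sets $\{x:g(x,p)\le s\}$ and $\{x:g(x,p)\ge t\}$ are compact, so
$V(s,t)$ is a neighborhood of $p$ by the tube lemma.

Let the $\NN_m$ witness that $p$ is tame, and put the segment $[s,t]$ of
$J$ into $\CC_m$ when $V(s,t)\in\NN_m$. By Lemma \ref{lemma-segments},
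one $\CC_m$ contains disjoint segments $[s_k,t_k]$ for $k\in\omega$. Then
$V=\bigcap_kV(s_k,t_k)$ is a neighborhood of $p$. Passing to a
subsequence, and reversing the order of $L$ if necessary, assume that
$s_0<t_0<s_1<t_1<\cdots$, and let $z$ be the supremum of this sequence.

Choose $x_k\in K$ with $g(x_k,p)=t_k$, and let $x$ be a cluster point of
$\langle x_k:k\in\omega\rangle$. Fix $q\in V$. Since $q$ lies in both
$V(s_k,t_k)$ and $V(s_{k+1},t_{k+1})$, we have
\[
s_k<g(x_k,q)<t_{k+1}\ \ .
\]
Hence $g(x_k,q)\to z$, and so $g(x,q)=z$.
\end{proof}

\begin{proofof}{Theorem \ref{thm-cancel}}
Let $n=\Ldim(K\times X)$. Since $\Ldim(X)\le n$, the inequality is clear
when $n$ is infinite, so assume that $n$ is finite. Fix $p\in X$. Cover
$K$ by finitely many closed sets $U$, for each of which there is a
neighborhood $W$ of $p$ with $\Ldim_0(U\times W)\le n$. One of these $U$
is not metrizable. For this $U$ and its $W$, fix an embedding
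$f:U\times W\to\prod_{i<n}L_i$, where the $L_i$ are compact LOTSes.

Since $U$ embeds into $\prod_{i<n}f_i(U\times\{p\})$, there is an $i<n$
with $f_i(U\times\{p\})$ not metrizable. Also, $p$ is tame in $W$ by Lemma
\ref{lemma-tame}. By Lemma \ref{lemma-slice}, $f_i$ is constant on some
$\{x\}\times V$, where $V\subseteq W$ is a neighborhood of $p$. Then
$q\mapsto\langle f_j(x,q):j\ne i\rangle$ embeds $V$ into a product of
$n-1$ LOTSes. As $p$ was arbitrary, $\Ldim(X)\le n-1$.

If $K$ is a LOTS, then $\Ldim(K\times X)\le\Ldim(X)+1$ trivially.
\end{proofof}

\begin{corollary}
If $K_1,\ldots,K_n$ are non-metrizable compacta, then
$\Ldim(\prod_jK_j)\ge n$, with equality iff $\Ldim(K_j)=1$ for all $j$.
\end{corollary}
\begin{proof}
For each $j$, cancelling the other factors shows that the product has
LOTS dimension at least $(n-1)+\Ldim(K_j)$, and $\Ldim(K_j)\ge1$. The upper
bound $\sum_j\Ldim(K_j)$ gives the rest.
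\end{proof}

Both assumptions on $K$ in Theorem \ref{thm-cancel} are needed. If
$K=X=2^\omega$, or if $K=\omega_1$ and $X=\omega+1$, then
$\Ldim(K\times X)=\Ldim(X)=1$. Even $I$ cannot always be cancelled. Bing
\cite{Bing} found a space $D$ which is not a manifold, although
$D\times\RRR\cong\RRR^4$. If $\Ldim(D)\le3$, then every point of $D$ has
an open neighborhood $U$ with an embedding $e:U\to\RRR^3$. By invariance
of domain, $e(U)\times\RRR$ is open in $\RRR^4$, so $e(U)$ is open in
$\RRR^3$, making $D$ a manifold. Thus $\Ldim(I\times D)=\Ldim(D)=4$.

\section{Products of LOTSes}
\label{sec-prod}
Call a compact LOTS \emph{small} iff it embeds into the Cantor set; that
is, iff it is metrizable and totally disconnected. A compact LOTS which is
not small either is non-metrizable or contains a copy of $I$.

\begin{theorem}
\label{thm-formula}
Let $P=\prod_{\alpha\in A}L_\alpha$, where each $L_\alpha$ is a compact
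LOTS with at least two points. Let $B$ be the set of $\alpha$ for which
$L_\alpha$ is not small, and let $Z=\prod_{\alpha\in A\setminus B}L_\alpha$.
Then
\[
\Ldim(P)=
\begin{cases}
|B| & \text{if $A$ is countable and $Z$ is finite,}\\
|B|+1 & \text{if $A$ is countable and $Z$ is infinite,}\\
|A| & \text{if $A$ is uncountable.}
\end{cases}
\]
\end{theorem}

Here ``countable'' includes ``finite''. Theorem \ref{thm-cancel} will take
care of the non-metrizable factors. For the others we need two lemmas.

\begin{lemma}
\label{lemma-cubes}
For $b\in\omega$, $\Ldim(I^b\times(\omega+1))=b+1$ and $\Ldim(I^b)=b$.
\end{lemma}
\begin{proof}
The upper bounds and the case $b=0$ are clear, so let $b\ge1$. Every
neighborhood of a point of $I^b\times\{\omega\}$ contains a copy of
$I^b\times(\omega+1)$. So, if the first equation fails, this space embeds
into a product of $b$ LOTSes. Its projections are compact metrizable
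LOTSes, so there is an embedding $f:I^b\times(\omega+1)\to\RRR^b$. By
invariance of domain, $f((0,1)^b\times\{\omega\})$ is open. For
$t\in(0,1)^b$, it therefore contains $f(t,k)$ for all large finite $k$,
which is impossible since $f$ is 1-1. The second equation follows because
$I^b$ contains a copy of $I^{b-1}\times(\omega+1)$.
\end{proof}

\begin{lemma}
\label{lemma-dyadic}
$\Ldim(2^\kappa)=\kappa$ for every uncountable cardinal $\kappa$.
\end{lemma}
\begin{proof}
If $g:2^\kappa\onto J$ and $J$ is a LOTS, then $J$ is metrizable. This is
a theorem of \v Sanin \cite{San}, and it also follows from Lemma
\ref{lemma-segments}. To each segment $[s,t]$ of $J$, assign a clopen set
$C$ with $\{x:g(x)\le s\}\subseteq C\subseteq\{x:g(x)<t\}$, and classify
the segments by the product measure of $C$, which is rational. The clopen
sets assigned to two disjoint segments are strictly nested, so they have
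different measures.

Now, every non-empty open subset of $2^\kappa$ contains a copy of
$2^\kappa$. So, if $\lambda=\Ldim(2^\kappa)$, then $2^\kappa$ embeds into
a product of $\lambda$ compact metrizable LOTSes. Comparing weights gives
$\kappa\le\lambda+\aleph_0$, so $\kappa\le\lambda$. The reverse inequality
is trivial.
\end{proof}

\begin{proofof}{Theorem \ref{thm-formula}}
If $A$ is uncountable, apply Lemma \ref{lemma-dyadic}, since $P$ contains
a copy of $2^A$ and $\Ldim(P)\le|A|$.

Let $A$ be countable, so that $Z$ embeds into the Cantor set. Put
$\varepsilon=\Ldim(Z)$, which is $0$ for finite $Z$ and $1$ for infinite
$Z$. Then $\Ldim(P)\le|B|+\varepsilon$. For the lower bound, it is enough
to consider finite $B$, since $P$ contains copies of all its subproducts.
Say $|B|=a+b$, where $a$ of the factors indexed by $B$ are non-metrizable
and $b$ are metrizable. Let $X$ be the product of $Z$ and these $b$
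factors. Then $X$ contains a copy of $I^b$, and a copy of
$I^b\times(\omega+1)$ if $Z$ is infinite. So $\Ldim(X)\ge b+\varepsilon$ by
Lemma \ref{lemma-cubes}. Applying Theorem \ref{thm-cancel} $a$ times,
we get $\Ldim(P)\ge a+b+\varepsilon$.
\end{proofof}

When $P$ is infinite, the same formula gives $\Ldim_0(P)$, because a
finite $Z$ can be absorbed into one of the other factors.

\begin{corollary}
\label{cor-exact}
Let $n$ be finite. A product of $n$ infinite compact LOTSes has LOTS
dimension $n$ iff at most one of the factors is small.
\end{corollary}

This contains \cite[Theorem 4.4]{Kun}, whose hypotheses make every factor
infinite and allow at most one to be metrizable. It also contains the
theorem of \cite{Ish2} quoted in Section \ref{sec-intro}, with no
connectedness assumption on the target, since the open set there includes
a product of $n$ compact connected segments.

\section{Images of Products}
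\label{sec-image}
For surjections, the cancellation law reads:

\begin{theorem}
\label{thm-image}
Let $K,X$ be compacta, with $K$ not metrizable, and let $1\le n<\omega$.
Suppose that $K\times X$ is a continuous image of a product of $n$ compact
LOTSes.
\begin{itemize}
\item[1.] If $n=1$, then $X$ is finite.
\item[2.] If $n\ge2$, then $X$ is a continuous image of a product of $n-1$
compact LOTSes.
\end{itemize}
The same holds with ``closed subspace of a product'' in place of
``product'' in both the hypothesis and the conclusion.
\end{theorem}

Part (1) is Treybig's theorem \cite{Tre}. Again we look for a good slice;
this time, it will be covered by the image of finitely many coordinate
hyperplanes. We borrow from \cite{MP} the opening move, which is to take
uncountably many separated functions on $K$ and keep infinitely many
whose associated covers have bounded size. In \cite{MP} one then counts
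the members of a common refinement. We take a limit of the covers instead.

\begin{lemma}
\label{lemma-hyper}
Let $K,X$ be compacta, with $K$ not metrizable. Let $h:Z\onto K\times X$,
where $Z$ is closed in a finite product $\prod_{i<n}L_i$ of compact
LOTSes. Then there are finite sets $S_i\subseteq L_i$ and an $x\in K$ such
that
\[
\{x\}\times X\subseteq h(Z\cap H)\ ,\qquad\text{where}\quad
H=\Big\{z\in\prod_{i<n}L_i:\exists i\,[z_i\in S_i]\Big\}\ \ .
\]
\end{lemma}
\begin{proof}
Let $h_K:Z\onto K$ be the first coordinate of $h$. A \emph{grid of size}
$N$ is an array $s=\langle s_{ij}:i<n,\ j<N\rangle$ with $s_{ij}\in L_i$.
The $s$--\emph{pattern} of a point $z\in Z$ records, for each $i,j$, which
of $<$, $=$, $>$ holds between $z_i$ and $s_{ij}$. There are finitely many
$s$--patterns. Say that $s$ \emph{controls} $\psi\in C(Z)$ iff
$|\psi(z)-\psi(z')|\le1$ whenever $z,z'$ have the same $s$--pattern. Every
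$\psi$ is controlled by grids of all sufficiently large sizes. To see
this, cover $Z$ by finitely many products of open intervals, on each of
which $\psi$ varies by at most $1$, and let the grid list all the
endpoints of these intervals.

Since the Banach space $C(K)$ is not separable, it has an uncountable
subset whose points are at mutual distance greater than $3$. By the
pigeonhole principle, there are $N\in\omega$, functions
$\varphi_k\in C(K)$, and grids $s^k$ of size $N$, for $k\in\omega$, such
that
\[
\|\varphi_k\|\le N\ ,\qquad
\|\varphi_k-\varphi_l\|>3\ \ (k\ne l)\ ,\qquad
s^k\text{ controls }\psi_k:=\varphi_k\circ h_K\ \ .
\]
Fix a non-principal ultrafilter $\UU$ on $\omega$. Let
$s_{ij}=\lim_\UU s^k_{ij}$ and $S_i=\{s_{ij}:j<N\}$. This defines a grid
$s$ and the closed set $H$.

\emph{Claim.} For each compact $C\subseteq Z\setminus H$, there is an
$A\in\UU$ such that $|\psi_k-\psi_l|\le3$ on $C$ for all $k,l\in A$.

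The projection of $C$ to $L_i$ is compact and misses $s_{ij}$, so it
misses an open interval around $s_{ij}$. Choose $A\in\UU$ such that
$s^k_{ij}$ lies in this interval for all $i,j$ and all $k\in A$. For
$k\in A$, the $s^k$--pattern of each point of $C$ is then the same as its
$s$--pattern. Let $R\subseteq C$ be a finite set realizing all the
$s$--patterns which occur in $C$. Since the $\psi_k$ are uniformly
bounded, we may shrink $A$ within $\UU$ so that $|\psi_k-\psi_l|\le1$ on
$R$ for $k,l\in A$. Given $z\in C$, take $r\in R$ with the same
$s$--pattern. For $k,l\in A$,
\[
|\psi_k(z)-\psi_l(z)|\le|\psi_k(z)-\psi_k(r)|+|\psi_k(r)-\psi_l(r)|
+|\psi_l(r)-\psi_l(z)|\le3\ \ ,
\]
which proves the Claim.

Now suppose that no $x$ is as required. Since $h(Z\cap H)$ is closed, for
each $x\in K$ there are a point $p_x\in X$ and a closed neighborhood $U_x$
of $x$ such that $U_x\times\{p_x\}$ misses $h(Z\cap H)$. Then
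$C_x=h\iv(U_x\times\{p_x\})$ is a compact subset of $Z\setminus H$, and
$h_K(C_x)=U_x$ because $h$ is onto. By the Claim, there is an $A_x\in\UU$
such that $|\varphi_k-\varphi_l|\le3$ on $U_x$ for all $k,l\in A_x$.
Finitely many $U_x$ cover $K$. For distinct $k,l$ lying in all the
corresponding $A_x$, we get $\|\varphi_k-\varphi_l\|\le3$, a
contradiction.
\end{proof}

\begin{proofof}{Theorem \ref{thm-image}}
Take $h,Z,H$ as in Lemma \ref{lemma-hyper}. The second coordinate $h_X$ of
$h$ maps $Z\cap H$ onto $X$. If $n=1$, then $H$ is finite, and hence so is
$X$.

If $n\ge2$, let $L$ be the ordered sum of the $L_i$. This is a compact
LOTS which maps onto each $L_i$. Now $H$ is a finite union of sets, each
homeomorphic to some $\prod_{j\ne i}L_j$, and so each a continuous image
of $L^{n-1}$. Thus, for some finite $F$, there is a map
$u:(F\times L)\times L^{n-2}\onto H$, and $F\times L$ is again a compact
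LOTS. Then $h_X\circ u$ maps the closed set $u\iv(Z)$ onto $X$. If $Z$ is
all of $\prod_iL_i$, then $u\iv(Z)$ is all of $(F\times L)\times L^{n-2}$.
\end{proofof}

Applying the theorem $n$ times, we recover the result of \cite{MP} that
Marde\v si\'c's conjecture is true: if a product of $n$ compact LOTSes
maps onto $K_1\times\cdots\times K_n\times X$, with all $K_j$
non-metrizable, then $X$ is finite. Stopping one step earlier gives
information about the factors themselves. Recall that by Rudin \cite{Rud},
a compactum is monotonically normal iff it is a continuous image of a
compact LOTS.

\begin{corollary}
\label{cor-extremal}
For non-metrizable compacta $K_1,\ldots,K_n$, the following are
equivalent:
\begin{itemize}
\item[1.] $\prod_jK_j$ is a continuous image of a product of $n$ compact
LOTSes.
\item[2.] $\prod_jK_j$ is a continuous image of a closed subspace of such
a product.
\item[3.] Each $K_j$ is a continuous image of a compact LOTS; that is,
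each $K_j$ is monotonically normal.
\end{itemize}
\end{corollary}
\begin{proof}
$(3)\to(1)\to(2)$ is clear. For $(2)\to(3)$, use Theorem \ref{thm-image}
to cancel the $n-1$ factors other than $K_j$, and note that a closed
subspace of a compact LOTS is a compact LOTS.
\end{proof}

Free dimension obeys the same law. Following \cite{MP}, a compactum has
\emph{free dimension} $\le d$ iff there are a family $\CCCC$ of finite
closed covers, a constant $M$, and a function
$\chi:\CCCC\to\{1,2,\ldots\}$ with two properties. First, every open cover
is refined by a member of $\CCCC$. Second, any
$\CC_1,\ldots,\CC_k\in\CCCC$ are all refined by one closed cover of size at
most $M(\sum_l\chi(\CC_l))^d$. Only finite compacta have free dimension
$0$. So the next statement yields, by induction, the main theorem of
\cite{MP}: a product of $d$ non-metrizable compacta and one infinite
compactum has free dimension greater than $d$. The proof is an adaptation
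of the counting argument given there.

\begin{proposition}
If $K,X$ are compacta, $K$ is not metrizable, and $K\times X$ has free
dimension $\le d$, then $d\ge1$ and $X$ has free dimension $\le d-1$.
\end{proposition}
\begin{proof}
Since $K$ is infinite, $d\ge1$. Fix $\CCCC,M,\chi$ for $K\times X$. By
\cite[Lemma 3.2]{MP}, there is an uncountable $\Phi\subseteq C(K,I)$ with
this property: for every infinite $\Phi'\subseteq\Phi$ and every $N$,
there are $N$ functions in $\Phi'$ and $N+1$ points of $K$ such that, at
any two of the points, the values of one of the functions differ by at
least $1/2$. For $\varphi\in\Phi$, choose $\CC_\varphi\in\CCCC$ on whose
members $(x,p)\mapsto\varphi(x)$ varies by at most $1/3$. Fix $m$ such
that $\Phi'=\{\varphi:\chi(\CC_\varphi)\le m\}$ is infinite.

Let $\CCCC'$ consist of the covers of $X$ obtained by projecting covers in
$\CCCC$. Every open cover of $X$ is refined by one of these. For
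$\DD\in\CCCC'$, fix $\widehat\DD\in\CCCC$ projecting to $\DD$, and let
$\chi'(\DD)=\chi(\widehat\DD)$. Given $\DD_1,\ldots,\DD_k\in\CCCC'$, let
$N=\sum_l\chi'(\DD_l)$, and choose $\varphi_1,\ldots,\varphi_N\in\Phi'$ and
$x_0,\ldots,x_N\in K$ as above. Some closed cover $\EE$ of size at most
$M(m+1)^dN^d$ refines all the $\widehat\DD_l$ and all the
$\CC_{\varphi_i}$. No member of $\EE$ meets two of the slices
$\{x_j\}\times X$, so one slice meets at most $M(m+1)^dN^{d-1}$ members.
Their traces on this slice form a closed cover of $X$ which refines every
$\DD_l$.
\end{proof}

We have not obtained a full addition formula. Suppose that $k$ and $l$ are
the least numbers of compact LOTSes needed to represent $K$ and $X$,
respectively, as continuous images of closed subspaces of products. The
Cantor set shows that $K\times X$ may need fewer than $k+l$. By Theorem
\ref{thm-image}, it needs at least $k+l-1$ when $\min(k,l)\le2$; we leave
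open whether this is so for all finite $k,l$.

\section{Images of Dissipated Spaces}
\label{sec-dis}
We recall the notions from \cite{Kun} that we need. For maps $f,g$ with
the same compact domain, $f$ is \emph{finer than} $g$ iff $f(x)=f(x')$
always implies $g(x)=g(x')$.

\begin{definition}
A map $f$ from a compactum $X$ to a compact metric space is \emph{tight}
iff $f(P)\cap f(Q)$ is countable for all disjoint closed $P,Q\subseteq X$.
$X$ is \emph{dissipated} iff for every map $g$ from $X$ to a compact
metric space, some tight map from $X$ to a compact metric space is finer
than $g$.
\end{definition}

In \cite{Kun}, tightness means that no two disjoint closed sets have the
same non-scattered image. To see that this agrees with our wording,
intersect $P$ and $Q$ with $f\iv(f(P)\cap f(Q))$, and recall that a
compact metric space is scattered iff it is countable.

Dissipated is the case $\kappa=2$ of Kunen's $\kappa$--dissipated, and the
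case $\kappa=1$ is scattered. By \cite[Example 3.13]{Kun}, a
$3$--dissipated space can have a continuous image which is not even
$\cccc$--dissipated. The question raised after that example is answered
by:

\begin{theorem}
\label{thm-dis}
Every continuous image of a dissipated compactum is dissipated.
\end{theorem}

So, for $1\le\kappa\le\cccc$, the $\kappa$--dissipated compacta are closed
under continuous images iff $\kappa\le2$.

For the proof, fix compacta $X,W$ and a map $h:X\onto W$. Whenever
$e:X\onto Y$ with $Y$ compact metric, and $S\subseteq Y$, write
$S^e=h(e\iv(S))\subseteq W$. Fix a countable family $\BB_e$ of closed
subsets of $Y$ which contains $\emptyset$ and includes a neighborhood base
at each point, and let
\[
\PP_e=\{(B_0^e,B_1^e):B_0,B_1\in\BB_e\ \&\ B_0^e\cap B_1^e=\emptyset\}\ \ .
\]
This is a non-empty countable set of pairs of disjoint closed subsets of
$W$. When $e$ is tight, these pairs account for all others, apart from
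countably many fibers:

\begin{lemma}
\label{lemma-pairs}
Suppose that $e:X\onto Y$ is tight and that $P,Q\subseteq W$ are closed
and disjoint. Then there is a countable closed $S\subseteq Y$ such that
\[
(P\setminus S^e)\times(Q\setminus S^e)\ \subseteq\
\bigcup\{P'\times Q':(P',Q')\in\PP_e\}\ \ .
\]
\end{lemma}
\begin{proof}
Choose disjoint open $U\supseteq P$ and $V\supseteq Q$. Let
$E=e(h\iv(W\setminus U))$ and $F=e(h\iv(W\setminus V))$, and put
\[
S=\big(e(h\iv(P))\cap E\big)\ \cup\ \big(e(h\iv(Q))\cap F\big)\ \ .
\]
Then $S$ is closed, and it is countable by tightness. If
$w=h(x)\in P\setminus S^e$, then $e(x)\notin S$, so $e(x)\notin E$. Choose
$B_0\in\BB_e$ which contains $e(x)$ and misses $E$. Then
$w\in B_0^e\subseteq U$. In the same way, for each $w'\in Q\setminus S^e$
there is a $B_1\in\BB_e$ with $w'\in B_1^e\subseteq V$. Since
$U\cap V=\emptyset$, we have $(B_0^e,B_1^e)\in\PP_e$.
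\end{proof}

It is natural now to refine maps on $X$ and on $W$ alternately and pass to
the limit. However, a limit of tight maps need not be tight; see
\cite[Section 6]{Kun}. We repair the limit by ceasing, at each stage, to
refine countably many of the fibers. These fibers are chosen only after
the whole sequence has been built.

\begin{proofof}{Theorem \ref{thm-dis}}
Assume that $X$ is dissipated. Since every compact metric space embeds
into $I^\omega$, it is enough to fix $g_0:W\to I^\omega$ and find a tight
map finer than $g_0$. Recursively choose maps $e_n:X\onto Y_n$, with $Y_n$
compact metric, and $g_{n+1}:W\to I^\omega$, so that:
\begin{itemize}
\item[1.] $e_n$ is tight and finer than $g_n\circ h$.
\item[2.] $g_{n+1}$ is finer than $g_n$, and
$g_{n+1}(P')\cap g_{n+1}(Q')=\emptyset$ for all $(P',Q')\in\PP_{e_n}$.
\end{itemize}
For (2), adjoin to $g_n$ one Urysohn function for each pair in
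$\PP_{e_n}$. Using once more that $X$ is dissipated, choose a tight
$e:X\onto Y$, with $Y$ compact metric, which is finer than
$x\mapsto\langle g_n(h(x)):n\in\omega\rangle$. List $\PP_e$ as
$\{(P_n,Q_n):n\in\omega\}$.

Apply Lemma \ref{lemma-pairs} to the map $e_n$ and the pair $(P_n,Q_n)$,
obtaining $S_n\subseteq Y_n$, and let $T_n=g_n(S_n^{e_n})$. Then $T_n$ is
compact, and it is countable by (1). By (2) and the choice of $S_n$:
\[
w\in P_n\ \ \&\ \ w'\in Q_n\ \ \&\ \ g_n(w),g_n(w')\notin T_n
\quad\to\quad g_{n+1}(w)\ne g_{n+1}(w')\ \ . \tag{$*$}
\]
Choose $\rho_n:I^\omega\to I$ with $\rho_n\iv\{0\}=T_n$, and define
$\sigma_n:W\to I$ and $f:W\to(I\times I^\omega)^\omega$ by
\[
\sigma_n(w)=\prod_{k<n}\rho_k(g_k(w))\ ,\qquad
f(w)=\big\langle\,(\sigma_n(w),\ \sigma_n(w)\cdot g_n(w)):
n\in\omega\,\big\rangle\ \ .
\]
Since $\sigma_0=1$, $f$ is finer than $g_0$. Since $f(w)$ is determined by
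the $g_n(w)$, the map $e$ is finer than $f\circ h$. It remains to show
that $f$ is tight.

Let $C=\bigcup_ng_n\iv(T_n)$. If $g_n(w)\in T_n$, then the coordinates of
$f(w)$ with index greater than $n$ vanish, and the others are determined
by $g_n(w)$, because $g_n$ is finer than $g_k$ for $k\le n$. Thus $f(C)$
is countable.

Next, $f(P_n)\cap f(Q_n)\subseteq f(C)$ for every $n$. If not, take
$w\in P_n$ and $w'\in Q_n$ with $f(w)=f(w')\notin f(C)$. Then
$w,w'\notin C$, so $\sigma_{n+1}(w)=\sigma_{n+1}(w')>0$. Dividing by this
number gives $g_{n+1}(w)=g_{n+1}(w')$, contrary to $(*)$.

Finally, let $P,Q$ be any disjoint closed subsets of $W$. Lemma
\ref{lemma-pairs}, applied to $e$, gives a countable $S\subseteq Y$ with
\[
f(P)\cap f(Q)\ \subseteq\ f(S^e)\cup\bigcup_n\big(f(P_n)\cap f(Q_n)\big)
\ \subseteq\ f(S^e)\cup f(C)\ \ .
\]
The set $f(S^e)$ is countable because $e$ is finer than $f\circ h$. Hence
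$f(P)\cap f(Q)$ is countable.
\end{proofof}

Compact LOTSes are dissipated \cite[Lemma 3.4]{Kun}, so Rudin's theorem
now gives:

\begin{corollary}
Every monotonically normal compactum is dissipated.
\end{corollary}

Also, the product of a non-metrizable compactum and a non-scattered
compactum is never dissipated \cite[Theorem 3.8]{Kun}. So we have a form
of Treybig's theorem for dissipated spaces:

\begin{corollary}
If a dissipated compactum maps onto $K\times X$ and $X$ is not scattered,
then $K$ is metrizable.
\end{corollary}

Here ``not scattered'' cannot be weakened to ``infinite'', since
$(\omega_1+1)\times(\omega+1)$ is scattered, and therefore dissipated.

\end{document}
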